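\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\O{\Omega}
\def\e{\varepsilon}
\def\d{\,\mathrm{d}}
\def\W{\mathcal{W}}
\def\T{\mathcal{T}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\M{\mathbf{M}}
\def\Slo{\mathrm{Slope}F}
\def\diag{\operatorname{diag}}
\def\dist{\operatorname{dist}}

\title{Global weak solutions of a forward--backward cross-diffusion system obtained via convex integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

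\begin{abstract}
\noindent
The system $\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\nabla\mu)$, $\partial_t\mu=\Delta\mu+\nabla\cdot(\mu\nabla\rho)$ is the formal Wasserstein gradient flow of a non-convex energy, and it is parabolic only where $\rho\mu<1$. Global solutions for general data have so far been obtained only after modifying the equations. We prove that the system itself, written in terms of its chemical potentials, has global weak solutions in every dimension and for every initial datum of finite entropy. If the datum meets the backward region, infinitely many of them satisfy the energy dissipation inequality. For every datum, the solutions can be chosen to converge to a gradient flow of the convexified energy, which justifies the relaxation at the level of the PDE.
\end{abstract}

\noindent{\small\emph{Key words and phrases.} cross-diffusion, forward--backward parabolic system, gradient flow, convex integration, relaxation, partial regularity.

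\noindent\emph{2020 Mathematics Subject Classification.} 35A01; 35A02; 35K65; 49J45.}

\section{Introduction}

This paper is devoted to the system
\begin{equation}\label{sys}
\begin{cases}
\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\nabla\mu),\\
\partial_t\mu=\Delta\mu+\nabla\cdot(\mu\nabla\rho),
\end{cases}
\qquad t>0,\ x\in\O,
\end{equation}
with no-flux boundary conditions on a bounded Lipschitz domain $\O\subset\R^d$, $d\geq1$. It models two populations that diffuse and avoid each other, and it was derived in \cite{BRYZ} from the model of gang territories of \cite{AB}. The diffusion matrix has eigenvalues $1\pm\sqrt{\rho\mu}$, so one mode diffuses backward as soon as $\rho\mu>1$. Solutions exist for a short time if $\rho_0\mu_0<1$, and global existence is left as an open problem in \cite{BRYZ}.

\medskip
Set $z=(z_1,z_2)=(\rho,\mu)$. Formally, \eqref{sys} is the gradient flow in $W_2(\O)\times W_2(\O)$ of
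$$F_0(z)=\int_\O f_0(z)\d x,\qquad f_0(z)=\rho\log\rho+\mu\log\mu+\rho\mu.$$
In other words, it can be written as
\begin{equation}\label{gf}
\partial_tz_i=\nabla\cdot(z_i\nabla w_i),\qquad w=\nabla f_0(z)=(\log\rho+\mu+1,\ \log\mu+\rho+1).
\end{equation}
Two works obtain global solutions by changing the equations. Ducasse, Santambrogio and Yolda\c{s} \cite{DSY} replace $f_0$ with its convex envelope $f$. The two functions differ in the interior $A^\circ$ of a set $A$ which contains $\{\rho\mu\geq1\}$. They construct gradient flows of $F(z)=\int_\O f(z)\d x$ in the sense of the Energy Dissipation Inequality (EDI), and show that these are weak solutions of the relaxed system when $d=1$. They observe that the relaxed system does not extend \eqref{sys}, and that the link between the two is clear for the JKO scheme but not for the PDEs. Xu \cite{Xu} truncates the coefficients and obtains a limit which solves \eqref{sys} on the set $\{\rho\mu<1\}$. He leaves open whether any pair of functions solves it in both regions.

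\medskip
Here we keep the equations as they are, and we solve them in the form \eqref{gf}: Sobolev regularity is required of the chemical potentials $w$, and not of the densities. This is how the gradient flow equation for $F$ is read in \cite{DSY}, and it is a usual point of view for scalar forward--backward equations \cite{Plo}. For Sobolev densities it gives back the distributional formulation of \eqref{sys}. Unlike the formulation of \cite{BRYZ}, it lets the densities jump between states with the same potentials. Such jumps are how the model describes territories: \eqref{gf} has segregated steady states, whereas all steady states in the class of \cite{BRYZ} are constant.

\medskip
Our main result is Theorem \ref{main}. It holds in every dimension and for every initial datum $z_0$ of finite entropy, with no assumption of smallness, boundedness or positivity.
\begin{itemize}
\item For every $\e>0$ there is a global weak solution of \eqref{gf} such that, for a.e. $t>0$,
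$$F_0(z_t)+\int_0^t\!\int_\O\rho|\nabla w_1|^2+\mu|\nabla w_2|^2\leq F(z_0)+\e,\qquad |\{\rho_t\mu_t>1\}|\leq\e.$$
\item If $z_0\in A^\circ$ on a set of positive measure, for instance if $\rho_0\mu_0>1$ on such a set, there are infinitely many such solutions. For small $\e$ they satisfy the EDI of the non-convex functional $F_0$.
\item Along a sequence $\e\to0$, these solutions converge to an EDI gradient flow of $F$. Thus a relaxed flow is a weak limit of exact solutions of the original system.
\end{itemize}

The proof goes as follows.
\begin{itemize}
\item The two states which coexist in the relaxed system share their potentials with a third state. The three states span a triangle. After a tiny shift of the potentials, every point of $A^\circ$ lies inside the corresponding triangle.
\item We solve an auxiliary system, which equals \eqref{sys} outside $A^\circ$ and is a small, strictly parabolic perturbation of the relaxed system inside $A^\circ$. It degenerates on $\partial A$. Nevertheless, we show that $\{z\in A^\circ\}$ is open up to a null set, and that the solution is smooth there.
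\item On this open set we add oscillations which drive the densities to the vertices of the triangles and remove the error in the flux. The extra dissipation is at most the square of this error divided by the \emph{first} power of the shift, and this is what preserves the energy inequality.
\end{itemize}

The use of oscillations to solve forward--backward equations goes back to H\"ollig \cite{Hol}. It was recast as convex integration, in the sense of \cite{MS}, by Zhang \cite{Zha}, and taken to higher dimension by Kim and Yan \cite{KY}. See \cite{CKK} for a scalar population model in one dimension, and \cite{GKY} for systems $\partial_tu=\nabla\cdot\sigma(Du)$ with particular data. We also borrow the scheme of subsolutions and localized plane waves from \cite{DS}. The idea that a relaxed gradient flow can serve as a subsolution appears, for porous media, in \cite{Sze}. Two difficulties are specific to \eqref{sys}: the mobilities $z_i$ oscillate together with the gradients they multiply, and no smooth global subsolution is available for large data. Our partial regularity argument follows the theory of \cite{GS} and, as in \cite{BRZ}, uses a relative entropy in place of the $L^2$ norm.

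\paragraph{Organization of the paper} Section \ref{sec:phases} describes the three phases and collects some properties of $f$. Section \ref{sec:CI} contains the convex integration, which takes place in a space-time cube. In Section \ref{sec:existence} we define weak solutions, solve the auxiliary system and prove the main theorem. The partial regularity result needed there is proven in Section \ref{sec:reg}.

\section{Three phases}\label{sec:phases}

The goal of this section is to describe the states which have the same chemical potentials. Throughout the paper we write
$$S=z_1+z_2,\qquad I(\xi)=\frac{\xi_1^2}{z_1}+\frac{\xi_2^2}{z_2}\quad(\xi\in\R^2).$$

We first recall the convexification computed in \cite[Section 2]{DSY}. For $s>2$ there is a unique pair $0<\alpha(s)<\beta(s)$ with
$$\alpha+\beta=s,\qquad \log\alpha+\beta=\log\beta+\alpha.$$
It depends smoothly on $s$, tends to $(1,1)$ as $s\to2$, and satisfies $\pi:=\alpha\beta<1$. Set
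$$A=\{z:\ S\geq2,\ \alpha(S)\leq z_1\leq\beta(S)\},\qquad B=[0,\infty)^2\setminus A.$$
The interior $A^\circ$ contains every point of $\{z_1z_2\geq1\}$ except $(1,1)$. The convex envelope $f$ is $C^1$ on $(0,\infty)^2$ and equals $f_0$ outside $A^\circ$. In $A^\circ$ we have $f(z)=\tilde f(S)<f_0(z)$, where $\tilde f(s)=f_0(\alpha(s),\beta(s))$ and
$$\tilde f'=\log\alpha+\beta+1,\qquad \tilde f'(2)=2,\qquad \tilde f''=\frac{1-\pi}{s-2\pi}\in\Big[\frac{r_0}{s},\frac1s\Big]$$
for a constant $r_0\in(0,1]$.

Given three non-aligned points $P_+(w),P_-(w),P_0(w)\in(0,\infty)^2$ depending on a parameter $w$, we denote by $\T(w)$ the closed triangle which they span, and by $\lambda_k(z,w)$ the barycentric coordinates. We set
$$E(z,w)=\sum_k\lambda_k(z,w)f_0(P_k(w)),\qquad \ell_i(z,w)=\sum_k\frac{\lambda_k(z,w)}{(P_k(w))_i}.$$
These are the affine functions of $z$ which agree with $f_0$ and with $1/z_i$ at the vertices. The room available for oscillations is measured by
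$$V(z,w)=\min_{i=1,2}d_i^+d_i^-,\qquad d_i^\pm=\max\{r\geq0:\ z\pm r\mathbf e_i\in\T(w)\}.$$
The function $V$ is positive and continuous where $z$ is interior to $\T(w)$. Since $d_i^\pm$ is concave and non-negative on $\T(w)$, we have
\begin{equation}\label{conc}
V(\eta z+(1-\eta)y,w)\geq\eta^2V(z,w)\qquad\text{for }z,y\in\T(w),\ \eta\in[0,1].
\end{equation}

\begin{prop}\label{phases}
There exist an open set $\W\subset\R^2$, containing the half-line $\{(r,r):r>2\}$, and smooth maps $P_+,P_-,P_0:\W\to(0,\infty)^2$, never aligned, with the following properties.
\begin{enumerate}[label=\roman*.]
\item $\nabla f_0(P_k(w))=w$ for each $k$, and $P_\pm(w)\in\{z_1z_2<1\}$.
\item $\partial_{z_i}\ell_i\neq0$ for $i=1,2$.
\item For every $O\Subset A^\circ$ there is $c>0$ such that, if $z\in O$, $0<b\leq c$ and $w=\nabla f(z)+(b,b)$, then $z$ is interior to $\T(w)$ and
$$V(z,w)\geq cb,\qquad \lambda_0(z,w)\leq b/c,\qquad E(z,w)\leq f(z)+b/c.$$
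\end{enumerate}
\end{prop}

Before the proof, we record some bounds which will be used in Section \ref{sec:existence}.

\begin{lemma}\label{lem:g}
The function $g(z)=f(z)-z_1\log z_1-z_2\log z_2$ has a locally Lipschitz gradient on $[0,\infty)^2$, and $0\leq g\leq1+S$, $0\leq\partial_ig\leq S$. On $(0,\infty)^2\setminus\partial A$ we have
\begin{equation}\label{hess}
r_0\frac{(\xi_1+\xi_2)^2}{S}\leq D^2f(z)\xi\cdot\xi\leq2I(\xi).
\end{equation}
\end{lemma}

\begin{proof}
The function $g$ is $C^1$, with locally bounded second derivatives on either side of the curve $\partial A$. In $B$ we have $g=z_1z_2<1$. In $A$ we have $\partial_ig=\log\alpha+\beta-\log z_i\in[\alpha,\beta]$. There we also have $\tilde f(S)\leq S\log S+1$ and $\sum_i z_i\log z_i\geq S\log(S/2)$, so $g\leq1+S$. Moreover $g\geq0$, because $\sum_iz_i\log z_i$ is a convex minorant of $f_0$.

The lower bound in \eqref{hess} is the pointwise inequality established in the proof of \cite[Lemma 4.8]{DSY}. The upper bound follows from $z_1z_2<1$ in $B$, and from $\tilde f''(S)\leq1/S$ and $(\xi_1+\xi_2)^2/S\leq I(\xi)$ in $A$.
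\end{proof}

\begin{proof}[Proof of Proposition \ref{phases}]
A point of the half-line has the form $w=\tilde f'(s)(1,1)$ with $s>2$. Define $\sigma=\sigma(s)$ by $\log\sigma+\sigma+1=\tilde f'(s)$. Then $\sigma>1$, since $\tilde f'(s)>2$. Also $\sigma<s/2$, since
$$2(\log\sigma+\sigma)=\log\pi+s<2\big(\log(s/2)+s/2\big).$$
The three points $P_+=(\beta,\alpha)$, $P_-=(\alpha,\beta)$ and $P_0=(\sigma,\sigma)$ are mapped to $w$ by $\nabla f_0$, and they are not aligned. At each of them $\det D^2f_0=1/(z_1z_2)-1\neq0$. By the inverse function theorem, they extend smoothly to a thin neighborhood $\W$ of the half-line, on which i. holds.

On the half-line, by checking the values at the three vertices, we find
$$\ell_1(z,w)=\frac{z_2}{\pi}+\Big(\frac\sigma\pi-\frac1\sigma\Big)\frac{z_1+z_2-s}{s-2\sigma}.$$
Hence $\partial_{z_1}\ell_1>0$, and $\partial_{z_2}\ell_2>0$ by symmetry. This gives ii., after shrinking $\W$.

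In iii. we have $w=\tilde f'(s)(1,1)$, where $s-S$ is positive and comparable to $b$, uniformly on $O$. Therefore
$$\lambda_0(z,w)=\frac{s-z_1-z_2}{s-2\sigma(s)}$$
is comparable to $b$. For $b=0$ the point $z$ lies strictly between $P_+$ and $P_-$, and $E=f(z)$. So, for small $b$, the coordinates $\lambda_\pm$ are bounded from below on $O$, and $E\leq f(z)+Cb$. Finally, $\lambda_0$ increases in the directions $-\mathbf e_i$. It follows that $d_i^-\geq c'$ and $d_i^+\geq c'b$ for some $c'>0$.
\end{proof}

\section{Convex integration}\label{sec:CI}

In this section $Q\subset\R\times\R^d$ is an open cube and $\K\subset\W$ is compact. Constants $C$ depend only on $\K$, and $\nabla$ is the gradient in $x$.

\begin{definition}
A \emph{subsolution} is a triple $(z,J,w)$, smooth on $\overline Q$, where $J=(J_1,J_2)$ is a pair of vector fields, such that $\partial_tz_i+\nabla\cdot J_i=0$ and such that, on $\overline Q$, $w$ is interior to $\K$ and $z$ is interior to $\T(w)$.
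\end{definition}

The goal of this section is to prove that a subsolution can be replaced with an exact solution, at a controlled price.

\begin{prop}\label{CI}
Let $(z^0,J^0,w^0)$ be a subsolution with $w_1^0=w_2^0$, and let $\delta>0$. Then there exist $\tilde z\in L^\infty(Q)$, $\tilde w\in C(\overline Q;\K)$ and a pair $Y=(Y_1,Y_2)$ of continuous vector fields on $\R^{1+d}$, vanishing outside $Q$, with the following properties. All differences are extended by zero outside $Q$.
\begin{enumerate}[label=\roman*.]
\item $\tilde z\in\{P_+(\tilde w),P_-(\tilde w),P_0(\tilde w)\}$ a.e. in $Q$. In particular, $\tilde w=\nabla f_0(\tilde z)$.
\item $\tilde w-w^0$ is continuous on $\R^{1+d}$, and $\nabla(\tilde w-w^0)\in L^2(\R^{1+d})$.
\item $\tilde z_i-z_i^0=\nabla\cdot Y_i$ and $|Y|+|\tilde w-w^0|\leq\delta$.
\item $\partial_t(\tilde z_i-z^0_i)=\nabla\cdot(\tilde z_i\nabla\tilde w_i+J_i^0)$ in the sense of distributions on $\R^{1+d}$.
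\item $\displaystyle\int_Q|\nabla\tilde w-\nabla w^0|^2\leq C\int_Q\sum_i\frac{|J^0_i+z^0_i\nabla w^0_i|^2}{V(z^0,w^0)}+\delta.$
\end{enumerate}
\end{prop}

With every subsolution we associate a residual $R$ and a quantity $X$ which will be controlled in $L^2$. If $d\geq2$, we set
$$R_i=J_i+z_i\nabla w_i,\qquad X_i=\nabla w_i-\nabla w_i^0.$$
If $d=1$, we denote by $u$ the fixed function $\partial_xw_1^0=\partial_xw_2^0$, and we set
$$R_i=\partial_xw_i-u+\ell_i(z,w)X_i,\qquad X_i=J_i+z_iu.$$
In both cases, when $z$ is a vertex of $\T(w)$, the condition $R_i=0$ is equivalent to $J_i=-z_i\nabla w_i$.

\subsection{Preliminary results}

A \emph{profile} is a smooth $1$-periodic function with zero mean. We denote the mean over a period by $\langle\cdot\rangle$.

\begin{lemma}\label{wave}
Let $\xi\in\R^d$ be a unit vector, $s\in\R$ and $\chi\in C_c^\infty(Q)$. Let $Z_i,\Gamma_i$ be scalar profiles and $K_i$ vector-valued profiles such that $\xi\cdot K_i=sZ_i$. Then for each $n\geq1$ there are smooth $Y$, $\hat J$, $\hat w$, supported in the support of $\chi$, such that $\hat z_i:=\nabla\cdot Y_i$ solves $\partial_t\hat z_i+\nabla\cdot\hat J_i=0$ and, uniformly as $n\to\infty$,
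$$|Y|+|\hat w|\to0,\qquad(\hat z_i,\hat J_i,\nabla\hat w_i)-\chi\,(Z_i,K_i,\Gamma_i\xi)\big(n(\xi\cdot x-st)\big)\to0.$$
\end{lemma}

\begin{proof}
Let $Z_i^*,K_i^*,\Gamma_i^*$ be periodic primitives, evaluated at $n(\xi\cdot x-st)$. Take
$$\hat w_i=\frac\chi n\Gamma_i^*,\qquad Y_i=\frac\chi nZ_i^*\xi,\qquad\hat J_i=-\partial_tY_i+\nabla\cdot\Big(\frac\chi n\big(K_i^*\otimes\xi-\xi\otimes K_i^*\big)\Big).$$
The last term is divergence-free, and it equals $\chi(K_i-sZ_i\xi)+O(1/n)$.
\end{proof}

We always use this lemma in the same way. Given a subsolution, we cut $Q$ into small cubes. In each of them we \emph{freeze} all quantities at the center, and we choose $\xi$, $s$ and the profiles in terms of the frozen values. We then add the corresponding wave, with a cut-off $0\leq\chi\leq1$ which is supported in the small cube and equals $1$ on all but a small fraction of it. The profiles will be bounded independently of the subdivision. We fix first the subdivision, then the cut-offs, and then $n$, and we write $o(1)$ for errors which can be made uniformly small by these choices.

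We call the result a \emph{$\delta$-perturbation} if it is a subsolution and $|Y|+|\hat w|\leq\delta$. Its quantities are marked with a prime. The first perturbation removes the residual of one species by making that species alone oscillate.

\begin{lemma}\label{stepA}
Let $\{i,k\}=\{1,2\}$ and $\delta>0$. Every subsolution has a $\delta$-perturbation such that
$$V'\geq\frac V5,\qquad\|R_i'\|_{L^2}\leq\delta,\qquad|R_k'-R_k|\leq\delta,\qquad\|X'-X\|_{L^2}^2\leq C\int_Q\frac{|R_i|^2}{V}+\delta.$$
\end{lemma}

\begin{proof}
For the frozen values, take a profile $h$ with $-d_i^-/2\leq h\leq d_i^+/2$ and $\langle h^2\rangle\geq V/5$. It is obtained by mollifying a mean-zero step function which takes only these two extreme values. Set $Z=h\mathbf e_i$. By \eqref{conc}, $V(z+\chi Z,w)\geq V(z,w)/4$. So we shall obtain a subsolution with $V'\geq V/5$.

\medskip\noindent\textbf{The case $d\geq2$.} Write $R_i=r\xi$ with $|\xi|=1$, and let $y=1/(z_i+h)$. Since $\langle h\rangle=0$,
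$$z_i\langle y\rangle-1=\frac{\langle h^2y\rangle}{z_i}\geq\frac{\langle h^2\rangle}C.$$
Set $c=r/(z_i\langle y\rangle-1)$ and
$$\Gamma_i=c(y-\langle y\rangle),\qquad K_i=h\big(c\langle y\rangle\xi-\nabla w_i\big),\qquad s=c\langle y\rangle-\xi\cdot\nabla w_i,\qquad\Gamma_k=0,\quad K_k=0.$$
Then $\xi\cdot K_i=sh$ and $(z_i+h)\Gamma_i=-r-c\langle y\rangle h$. Consequently
$$(J_i+K_i)+(z_i+h)(\nabla w_i+\Gamma_i\xi)=0.$$
The other species is not modified. The perturbation of $X$ has mean square
$$\langle\Gamma_i^2\rangle\leq Cc^2\langle h^2\rangle\leq C|R_i|^2/V.$$

\medskip\noindent\textbf{The case $d=1$.} Let $p=\partial_{z_i}\ell_i$, which is bounded away from zero on $\K$. Set $c=-R_i/(p\langle h^2\rangle)$, $\xi=1$, $s=c-u$, $K=sZ$, and
$$\Gamma_i=-R_i-(\ell_i+ph)(X_i+ch)+\ell_iX_i,\qquad\Gamma_k=-X_kh\,\partial_{z_i}\ell_k.$$
The choice of $c$ gives $\langle\Gamma_i\rangle=0$. The wave changes $X_i$ by $\chi ch$ and leaves $X_k$ unchanged. It cancels $R_i$ where $\chi=1$, and it leaves $R_k$ unchanged whatever the value of $\chi$. Moreover, $\langle(ch)^2\rangle\leq C|R_i|^2/V$.

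\medskip
In both cases, $R_k'=R_k+o(1)$ everywhere and $R_i'=o(1)$ on $\{\chi=1\}$. On the remaining set, whose measure is as small as we like, $R_i'$ is bounded independently of the subdivision and of the cut-offs. The bound on $X'-X$ follows from the mean square estimates, by the convergence of Riemann sums.
\end{proof}

The second perturbation moves the densities towards the vertices at no cost.

\begin{lemma}\label{stepB}
Let $\eta\in(0,1)$ and $\delta>0$. Every subsolution has a $\delta$-perturbation such that
$$V'\geq\frac{\eta^2}2V,\qquad|R'-R|+|X'-X|\leq\delta,\qquad\int_Q\min_k|z'-P_k(w')|\leq C\eta|Q|.$$
\end{lemma}

\begin{proof}
For the frozen values, consider the periodic step function which equals $(1-\eta)(P_k(w)-z)$ on an interval of length $\lambda_k(z,w)$, for $k\in\{+,-,0\}$. It has zero mean. Let $Z$ be its mollification at scale $\eta$. Then $z+\chi Z\in\eta z+(1-\eta)\T(w)$, so \eqref{conc} gives the bound on $V'$. Outside a fraction $C\eta$ of the period, $z+Z$ is within $C\eta$ of a vertex, which gives the last bound.

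If $d\geq2$, choose $\xi$ orthogonal to $\nabla w_1-\nabla w_2$ and set
$$s=-\xi\cdot\nabla w_1=-\xi\cdot\nabla w_2,\qquad K_i=-Z_i\nabla w_i,\qquad\Gamma_i=0.$$
If $d=1$, set $\xi=1$, $s=-u$, $K=sZ$ and $\Gamma_i=-X_i\,D_z\ell_i\cdot Z$. In both cases $R$ and $X$ change only by $o(1)$, whatever the value of $\chi$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Proposition \ref{CI}]
We construct subsolutions $(z^n,J^n,w^n)$ by induction, and we write $\mathcal C_n=\int_Q|R^n|^2/V^n$. To go from $n-1$ to $n$, we apply Lemma \ref{stepA} with $i=1$, then Lemma \ref{stepA} with $i=2$, and then Lemma \ref{stepB} with $\eta=2^{-n}$.

The lower bound $V^n\geq4^{-n}V^{n-1}/50$ does not depend on the tolerances in these lemmas. We can therefore choose the tolerances so small that, with $z_i^n-z_i^{n-1}=\nabla\cdot Y_i^n$,
\begin{gather*}
\mathcal C_n\leq4^{-n}\delta,\qquad\|X^n-X^{n-1}\|_{L^2}\leq C\,\mathcal C_{n-1}^{1/2}+2^{-n}\delta^{1/2},\qquad|Y^n|+|w^n-w^{n-1}|\leq2^{-n}\delta,\\
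\int_Q\min_k|z^n-P_k(w^n)|\leq C2^{-n}|Q|,\qquad\Big|\int_Q(z^n-z^{n-1})\cdot z^m\Big|\leq2^{-n}\quad\text{for all }m<n.
\end{gather*}
For the last condition we integrate by parts and use the smallness of $Y^n$.

The sequence $w^n$ and the series $\sum_nY^n$ converge uniformly, to $\tilde w$ and $Y$. So the bounded sequence $z^n$ converges weakly to $\tilde z=z^0+\nabla\cdot Y$. The last condition gives
$$\|z^n\|_{L^2}^2=\int_Q\tilde z\cdot z^n+O(2^{-n})\to\|\tilde z\|_{L^2}^2.$$
Thus $z^n\to\tilde z$ strongly in $L^2$. This proves i. and iii.

Since $V\leq C$, we have $R^n\to0$ in $L^2$. Moreover, $X^n$ converges in $L^2$ to some $\tilde X$ with
$$\|\tilde X-X^0\|_{L^2}^2\leq C(\mathcal C_0+\delta).$$
If $d\geq2$, we deduce that $\nabla w^n\to\nabla w^0+\tilde X$ and $J_i^n\to-\tilde z_i\nabla\tilde w_i$ in $L^2$. Here $X^0=0$. If $d=1$, then $\ell_i(z^n,w^n)\to1/\tilde z_i$ boundedly in measure. Hence, in $L^2$,
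$$\partial_xw_i^n\to u-\tilde X_i/\tilde z_i,\qquad J_i^n\to\tilde X_i-\tilde z_iu=-\tilde z_i\partial_x\tilde w_i.$$
Here $X_i^0=J_i^0+z_i^0\partial_xw_i^0$ and $R_i^0=\ell_iX_i^0$.

In both cases we obtain v., after replacing $\delta$ with $\delta/C$. All perturbations are compactly supported in $Q$, so ii. and iv. follow by passing to the limit.
\end{proof}

\section{Existence of weak solutions}\label{sec:existence}

The potentials are infinite where a density vanishes, so it is convenient to work with $\zeta_i=e^{(w_i-1)/2}$. As in \cite{DSY}, gradients are defined by truncation.

Let $\mathcal S$ be the class of measurable maps $\zeta:(0,\infty)\times\O\to\R^2$ such that $\eta(\zeta)\in L^2(0,T;H^1(\O))$ for all $T>0$ and all $\eta\in C_c^1(\R^2)$. Two Sobolev functions have the same gradient a.e. on the set where they agree. Hence each $\zeta\in\mathcal S$ has a unique measurable gradient $\nabla\zeta$ such that $\nabla\eta(\zeta)=D\eta(\zeta)\nabla\zeta$ for all such $\eta$.

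\begin{definition}\label{def:sol}
A weakly continuous curve $z_t=(\rho_t,\mu_t)$, $t\geq0$, of pairs of probability densities is a \emph{global weak solution} of \eqref{sys} if the following conditions hold.
\begin{enumerate}[label=\roman*.]
\item The map $\zeta=(\sqrt{\rho e^\mu},\sqrt{\mu e^\rho})$ belongs to $\mathcal S$.
\item The fields $q_1=2e^{-\mu/2}\nabla\zeta_1$ and $q_2=2e^{-\rho/2}\nabla\zeta_2$ belong to $L^2((0,T)\times\O)$ for all $T>0$.
\item For $i=1,2$ and all $\varphi\in C_c^1([0,\infty)\times\overline\O)$,
$$\int_0^\infty\!\!\int_\O\big(z_i\partial_t\varphi-\sqrt{z_i}\,q_i\cdot\nabla\varphi\big)\d x\d t+\int_\O z_{0,i}\,\varphi(0,\cdot)\d x=0.$$
\end{enumerate}
\end{definition}

For regular densities, $q_i=\sqrt{z_i}\,\nabla w_i$ and $\sqrt\rho\,q_1=\nabla\rho+\rho\nabla\mu$. The quantity $\int_\O|q|^2$ is both the squared slope of $F_0$ and the squared speed of the curve. So the EDI for $F_0$ reads
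\begin{equation}\label{EDI0}
F_0(z_t)+\int_0^t\!\int_\O|q|^2\leq F_0(z_0)\qquad\text{for a.e. }t>0.
\end{equation}
We write $G(z)=\int_\O z_1\log z_1+z_2\log z_2$ for the entropy. By Lemma \ref{lem:g}, $G$ is finite if and only if $F$ is finite. The goal of this section is to prove the following theorem.

\begin{theorem}\label{main}
Let $\O\subset\R^d$, $d\geq1$, be a bounded Lipschitz domain, and let $z_0$ be a pair of probability densities with $G(z_0)<+\infty$. For every $\e>0$, system \eqref{sys} has a global weak solution $z^\e=(\rho^\e,\mu^\e)$, starting from $z_0$, such that for a.e. $t>0$
\begin{equation}\label{mainineq}
F_0(z^\e_t)+\int_0^t\!\int_\O|q^\e|^2\leq F(z_0)+\e,\qquad\big|\{\rho_t^\e\mu_t^\e>1\}\big|\leq\e.
\end{equation}
Moreover:
\begin{enumerate}[label=\roman*.]
\item If $\{z_0\in A^\circ\}$ has positive measure, there are infinitely many such solutions. In this case $F(z_0)<F_0(z_0)$, so they satisfy \eqref{EDI0} when $\e$ is small.
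\item The solutions $z^\e$ can be chosen so that, along a sequence $\e\to0$, they converge in $W_2$, locally uniformly in time, to a curve which is an EDI gradient flow of $F$ on every interval $[0,T]$, in the sense of \cite[Definition 4.2]{DSY}.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $(\rho,\mu)$ be a positive classical solution of \eqref{sys} on $[0,t_*]\times\overline\O$, with unit masses. Suppose that at time $t_*$ we have $\rho\mu=1$ at some point where $\rho\neq\mu$. Then it extends in infinitely many ways to a global weak solution satisfying \eqref{EDI0}.
\end{corollary}

\begin{proof}
The classical solution satisfies \eqref{EDI0} with equality. At time $t_*$ it takes values in $A^\circ$ on an open set. We restart from this time with Theorem \ref{main}.
\end{proof}

\begin{remark}
Let us make clear what is not claimed. The densities which we construct are not weakly differentiable in general. So we do not assert identities which rely on the product rule, such as $\partial_t(\rho+\mu)=\Delta(\rho+\mu+\rho\mu)$. The initial datum is attained weakly; by Fatou's lemma, this is unavoidable in \eqref{mainineq} when $F(z_0)+\e<F_0(z_0)$. Finally, if $z_0\notin A^\circ$ a.e., we obtain \eqref{EDI0} only up to the arbitrarily small error $\e$.
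\end{remark}

\subsection{The auxiliary system}

Fix $0<\e\leq r_0/2$ and a continuous function $m:A^\circ\to(0,\e]$, to be chosen later. Using a locally finite partition of unity with small positive coefficients, we pick smooth functions $m_1$ and $\gamma$ on $A^\circ$ with $0<m_1\leq m$, $\gamma>0$ and
$$\gamma+|D\gamma|\leq\min\big\{m,\ \dist(\cdot,\partial A),\ \e\sqrt{m_1}/(2S)\big\}.$$
We set $b=\gamma^2$ and $\kappa=m_1b$, both extended by zero outside $A^\circ$. Then $b$ is $C^1$, $\kappa$ is continuous, and in $A^\circ$
\begin{equation}\label{bk}
0<b\leq m,\qquad0<\kappa\leq mb,\qquad S|Db\cdot\xi|^2\leq\e^2\kappa I(\xi).
\end{equation}
The auxiliary system is
\begin{equation}\label{aux}
\partial_tz_i=\nabla\cdot\big(z_i\nabla w_i+\kappa(z)\nabla z_i\big),\qquad w_i=\partial_if(z)+b(z).
\end{equation}
When a quadratic form is applied to $\nabla z$, we sum over the partial derivatives. We abbreviate $I=I(\nabla z)$. In the next statement, $C_0$ depends only on $\O$ and $G(z_0)$.

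\begin{prop}\label{prop:aux}
There exist a weakly continuous curve $z$ starting from $z_0$, and fluxes $J_i$, such that $\partial_tz_i+\nabla\cdot J_i=0$ with no-flux boundary conditions, and the following properties hold.
\begin{enumerate}[label=\roman*.]
\item The map with components $\zeta_i=\sqrt{z_i}\,e^{(\partial_ig(z)+b(z))/2}$ belongs to $\mathcal S$. We set $q_i=2e^{-(\partial_ig(z)+b(z))/2}\nabla\zeta_i$.
\item The set $\{z\in A^\circ\}$ agrees, up to a null set, with an open set $U\subset(0,\infty)\times\O$ on which $z$ is smooth and takes values in $A^\circ$. We have $J_i=-\sqrt{z_i}\,q_i-\kappa(z)\nabla z_i$ on $U$, and $J_i=-\sqrt{z_i}\,q_i$ outside $U$.
\item For all $t>0$,
$$\int_0^\infty\!\!\int_\O\big(|q|^2+|\nabla\sqrt S|^2\big)+\int_U\kappa I\leq C_0,\qquad F(z_t)+\int_0^t\!\int_\O|q|^2\leq F(z_0)+C_0\e.$$
\item $z_t\to z_0$ in $L^1(\O)$ as $t\to0$.
\item $\eta(z)\in L^2(0,T;H^1(\O))$ for all $T>0$ and every Lipschitz $\eta$ with compact support in $B$.
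\end{enumerate}
\end{prop}

We start by regularizing \eqref{aux}. Let $0<\nu<1/4$ and let $\varrho$ be a smooth probability density supported in $(0,1)^2$. Set
$$g_\nu(z)=\int g(z+\nu y)\varrho(y)\d y,\qquad f_\nu(z)=\sum_iz_i\log z_i+g_\nu(z).$$
By Lemma \ref{lem:g}, $g\leq g_\nu\leq g+C\nu(1+S)$, $\partial_ig_\nu\geq0$, and $\nabla g_\nu\to\nabla g$ locally uniformly. We have $D^2f_\nu=D^2f_0$ on $\{S\leq1\}$, and also on any compact subset of $B$ once $\nu$ is small. In general,
$$D^2f_\nu(z)=\int\Big[D^2f(z+\nu y)+\diag\Big(\frac1{z_i}-\frac1{z_i+\nu y_i}\Big)\Big]\varrho(y)\d y.$$
Hence $f_\nu$ satisfies \eqref{hess}, with $r_0/2$ in place of $r_0$.

Let $\chi=\chi(S)\in[0,1]$ be smooth, equal to $1$ for $S\leq1/\nu$ and to $0$ for $S\geq2/\nu$. Let $a=\kappa+\nu+1-\chi$. We consider
\begin{equation}\label{reg}
\partial_tz_i+\nabla\cdot J_i=0,\qquad J_i=-\chi z_i\nabla\big(\partial_if_\nu(z)+b(z)\big)-a\nabla z_i=:-(\M_\nu(z)\nabla z)_i,
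\end{equation}
with no-flux conditions and initial datum $z_{0,i}^\nu=\min\{\max\{z_{0,i},\nu\},1/\nu\}$. Define the quadratic form
$$\D(\xi)=\chi D^2f_\nu\xi\cdot\xi+aI(\xi).$$
By \eqref{bk},
$$|(\xi_1+\xi_2)Db\cdot\xi|\leq\frac\e2\Big(\frac{(\xi_1+\xi_2)^2}S+\kappa I(\xi)\Big).$$
Since $\e\leq r_0/2$, this yields
\begin{equation}\label{coerc}
\sum_i\frac{\xi_i(\M_\nu\xi)_i}{z_i}=\D(\xi)+\chi(\xi_1+\xi_2)Db\cdot\xi\geq\frac12\D(\xi).
\end{equation}
The same computation applies to the diffusion matrix $\M(z)$ of \eqref{aux}, which is smooth in $A^\circ$. It shows that $\diag(1/z_i)\M(z)$ is positive definite there.

For $\bar z\in(0,\infty)^2$ we introduce
$$H(z|\bar z)=\sum_i\Big(z_i\log\frac{z_i}{\bar z_i}-z_i+\bar z_i\Big),\qquad\Psi(z|\bar z)=H(z|\bar z)+\sum_iz_i\log^2\frac{z_i}{\bar z_i}.$$

\begin{lemma}\label{lem:reg}
Problem \eqref{reg} has a bounded non-negative global weak solution $z=z^\nu$, with $\sqrt{z_i}\in L^2(0,T;H^1(\O))$ for all $T$. Set $q_i=2\nabla\sqrt{z_i}+\sqrt{z_i}\,\nabla(\partial_ig_\nu(z)+b(z))$ and $\D=\D(\nabla z)$. Then, with constants independent of $\nu$, $\e$ and $m$,
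\begin{gather}
\chi|q|^2+\sum_i\frac{|J_i|^2}{z_i}+|\nabla\sqrt S|^2+\kappa I\leq C\D,\label{point}\\
G(z_t)+\frac12\int_0^t\!\int_\O\D\leq G(z_0^\nu),\label{ent}\\
\int_\O f_\nu(z_t)+\int_0^t\!\int_\O\chi|q|^2\leq\int_\O f_\nu(z_0^\nu)+C\e\int_0^t\!\int_\O\D.\label{ener}
\end{gather}
Moreover, for every $\bar z\in(0,\infty)^2$ and $\varphi\in C_c^\infty((0,\infty)\times\O)$,
\begin{equation}\label{local}
\sup_t\int_\O H(z|\bar z)\varphi^2+\iint\D\varphi^2\leq C\iint\big(|\varphi\partial_t\varphi|+|\nabla\varphi|^2\big)\Psi(z|\bar z).
\end{equation}
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 2]{Jun}. Let $\Sigma\subset\R^2$ be open and bounded, and let $\M_\nu$ be continuous on $\overline\Sigma$. Suppose that there is a non-negative convex $h\in C^2(\Sigma)$ such that $Dh:\Sigma\to\R^2$ is invertible and $D^2h\,\M_\nu\xi\cdot\xi\geq c|\xi|^2$ for some $c>0$. Then, for every datum with values in $\Sigma$, there is a global weak solution with values in $\overline\Sigma$, with $z\in L^2(0,T;H^1(\O))$ and $\partial_tz\in L^2(0,T;H^1(\O)')$ for all $T$.

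We take $L=3/\nu$, $\Sigma=\{z_1,z_2>0,\ S<L\}$ and
$$h=\sum_iz_i\log z_i+\theta(L-S)\log(L-S)+\text{const}.$$
By \eqref{coerc}, the first term contributes at least $\frac\nu{2L}|\xi|^2$ to $D^2h\,\M_\nu\xi\cdot\xi$. The contribution of the second term is non-negative where $\chi=0$, and it is $O(\theta)|\xi|^2$ elsewhere. So the theorem applies for small $\theta>0$.

We test the $i$-th equation with $\log(z_i+\delta)$ and let $\delta\to0$. We have
$$-J_i=(\chi+a)\nabla z_i+\chi z_i\nabla(\partial_ig_\nu+b),\qquad\chi+a\geq1.$$
So monotone and dominated convergence show that $\sqrt{z_i}\in L^2(0,T;H^1(\O))$. They also justify the use of $\log z_i$, multiplied by a smooth function, as a test function. Then \eqref{ent} follows from \eqref{coerc}.

The upper bound in \eqref{hess} says that the symmetric matrix $\diag(\sqrt{z_i})\,D^2f_\nu\,\diag(\sqrt{z_i})$ has its eigenvalues in $[0,2]$. Hence
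$$\sum_iz_i|\nabla\partial_if_\nu(z)|^2\leq2D^2f_\nu\nabla z\cdot\nabla z.$$
Together with \eqref{bk} and $a\leq3$, this bounds the first two terms in \eqref{point}. The third is bounded by the lower bound in \eqref{hess} and by $|\nabla S|^2/S\leq I$. The fourth is bounded because $\kappa\leq a$.

Testing with $\partial_if_\nu(z)$ and using the convexity of $f_\nu$, we get
$$\frac{\d}{\d t}\int_\O f_\nu(z)\leq-\int_\O\chi|q|^2+\int_\O\chi\sum_i\sqrt{z_i}\,q_i\cdot\nabla b(z).$$
By \eqref{bk} and \eqref{point}, the last integrand is at most $C\e\D$. This gives \eqref{ener}. Finally, \eqref{local} follows by testing with $\varphi^2\log(z_i/\bar z_i)$ and using \eqref{coerc}, \eqref{point} and Young's inequality.
\end{proof}

We shall also use the following bound. If $\eta$ is Lipschitz with compact support in $B$ or in $A^\circ$, then for small $\nu$
\begin{equation}\label{eta}
|\nabla\eta(z^\nu)|^2\leq C_\eta\D.
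\end{equation}
Indeed, on the support of $\eta$, either $D^2f_\nu=D^2f_0$ is uniformly positive definite or $\kappa$ is bounded from below.

\begin{lemma}\label{lem:comp}
Along a sequence $\nu\to0$, we have $z_t^\nu\rightharpoonup z_t$ in $L^1(\O)$ for every $t$, where $z$ is a weakly continuous curve. Moreover, $z^\nu\to z$ a.e. and in $L^p((0,T)\times\O)$ for all $T$, where $p=1+1/d$.
\end{lemma}

\begin{proof}
By \eqref{ent}, the densities $z_t^\nu$ are equi-integrable. By \eqref{point}, $\int_s^t\int_\O|J^\nu|\leq C\sqrt{t-s}$. The first claim follows from the Ascoli--Arzel\`a theorem. We will use repeatedly the embedding
\begin{equation}\label{emb}
L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{2+4/d}_{t,x}.
\end{equation}
Applied to $\sqrt{S^\nu}$, it bounds $z^\nu$ in $L^{1+2/d}$. So it is enough to prove that the Young measure $\mathfrak m_{t,x}$ generated by $z^\nu$ is a Dirac mass a.e.

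Let $\eta$ be bounded and continuous, with $\eta(z^\nu)$ bounded in $L^2(0,T;H^1(\O))$. We claim, as in \cite[Lemma 5.1]{Lio}, that
\begin{equation}\label{cov}
\int\big(y_i-z_i(t,x)\big)\eta(y)\d\mathfrak m_{t,x}(y)=0\qquad\text{a.e.}
\end{equation}
Let $\varphi$ be a test function. In $\iint z_i^\nu\,\eta(z^\nu)\varphi$, we replace $\eta(z^\nu)\varphi$ with its mollification in space. The error is small uniformly in $\nu$, because the difference is bounded and small in $L^2$, while $z^\nu$ is equi-integrable. The mollifier can then be moved onto $z_i^\nu$, whose mollification converges strongly. This proves \eqref{cov}.

The choice $\eta(y)=\arctan(y_1+y_2)$ shows that $\mathfrak m_{t,x}$ is concentrated on a line $y_1+y_2=\text{const}$. Next, for $0\leq\omega\in C_c^\infty((0,\infty)^2\setminus\partial A)$, take
$$\eta(y)=\int_0^{y_1}\omega(r,y_1+y_2-r)\d r.$$
This function vanishes when $y_1+y_2$ is large, and
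$$|\nabla\eta(z^\nu)|\leq\omega(z^\nu)|\nabla z_1^\nu|+C|\nabla\sqrt{S^\nu}|\leq C_\omega\D^{1/2}.$$
On the line, $\eta$ is a non-decreasing function of $y_1$. By \eqref{cov}, it is constant on the support of $\mathfrak m_{t,x}$. So $\omega$ vanishes on the segment spanned by this support. We apply this to countably many functions $\omega$ whose positivity sets cover $(0,\infty)^2\setminus\partial A$. Since the line meets $\partial A$ in at most two points, the segment is a single point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:aux}]
Let $z$ be the limit given by Lemma \ref{lem:comp}, and let
$$\zeta_i^\nu=\sqrt{z_i^\nu}\,e^{(\partial_ig_\nu(z^\nu)+b(z^\nu))/2}.$$
Then $\zeta^\nu\to\zeta$ a.e., $S^\nu\leq|\zeta^\nu|^2$, and $\nabla\zeta_i^\nu=\frac12e^{(\partial_ig_\nu+b)/2}q_i^\nu$. Let $q$ be a weak $L^2$ limit of $\sqrt\chi\,q^\nu$. For $\eta\in C_c^1(\R^2)$ and small $\nu$,
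$$\nabla\eta(\zeta^\nu)=\frac12\sum_i\partial_i\eta(\zeta^\nu)\,e^{(\partial_ig_\nu+b)/2}\sqrt\chi\,q_i^\nu,$$
and the coefficients converge boundedly a.e. Passing to the limit, we obtain i., with this field $q$.

In the same way, by \eqref{eta}, we obtain v., and $\eta(z)\in L^2(0,T;H^1(\O))$ for all $\eta\in C_c^1(A^\circ)$. This defines $\nabla z$ on $\{z\in A^\circ\}$. It also identifies the weak $L^2$ limit of $\sqrt{\kappa(z^\nu)/z_i^\nu}\,\nabla z_i^\nu$ on this set as $\sqrt{\kappa(z)/z_i}\,\nabla z_i$.

Since $\sqrt{z_i^\nu}$ converges strongly in $L^2$, we can pass to the limit in the terms $\chi\sqrt{z_i^\nu}\,q_i^\nu$ and $\kappa\nabla z_i^\nu$ of the flux. The remaining term satisfies
$$\|(\nu+1-\chi)\nabla z_i^\nu\|_{L^1}^2\leq\Big(\iint(\nu+1-\chi)S^\nu\Big)\iint\D\to0$$
on bounded time intervals. So the continuity equations hold, with $J_i=-\sqrt{z_i}\,q_i-\kappa\nabla z_i$, where the last term is zero outside $\{z\in A^\circ\}$. In particular, $J=-\M(z)\nabla z$ on $\{z\in A^\circ\}$.

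We have $G(z_0^\nu)\to G(z_0)$ and $\int_\O f_\nu(z_0^\nu)\to F(z_0)$. The bounds in iii. follow from \eqref{point}--\eqref{ener} by lower semi-continuity, and so does $G(z_t)\leq G(z_0)$. As $z_t\rightharpoonup z_0$ and the entropy is strictly convex, iv. follows.

Finally, we pass to the limit in \eqref{local}, using \eqref{point}, \eqref{eta} and the convergence in $L^p$. For every $\eta\in C_c^1(A^\circ)$, and with $C_\eta$ independent of $\bar z$ and $\varphi$, we get
\begin{multline}\label{cacc}
\operatorname*{ess\,sup}_t\int_\O H(z|\bar z)\varphi^2+\iint\Big(\sum_i\frac{|J_i|^2}{z_i}+|\nabla\sqrt S|^2+|\nabla\eta(z)|^2\Big)\varphi^2\\
\leq C_\eta\iint\big(|\varphi\partial_t\varphi|+|\nabla\varphi|^2\big)\Psi(z|\bar z).
\end{multline}
The existence of the open set $U$ now follows from Proposition \ref{partial} below.
\end{proof}

\subsection{From the auxiliary system to the original one}

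\begin{proof}[Proof of Theorem \ref{main}]
It is enough to obtain \eqref{mainineq} with $C\sqrt\e$ in place of $\e$, where $C$ depends only on $\O$ and $G(z_0)$.

\medskip\noindent\textbf{Step 1. Choice of the parameters.}
Take a locally finite cover of $A^\circ$ by open balls $O_k\Subset A^\circ$. Let $c_k\leq1$ be the constant of Proposition \ref{phases} for $O_k$. Let $\K_k\subset\W$ be a compact neighborhood of
$$\{\nabla f(y)+(r,r):\ y\in\overline{O_k},\ 0\leq r\leq1\}.$$
Let $C_k\geq1$ bound both the constant of Proposition \ref{CI} and the coordinates of the points of $\T(w)$, $w\in\K_k$. By local finiteness, we can choose $m$ such that
\begin{equation}\label{m}
mS\leq\e c_k/C_k^2\qquad\text{on }O_k,\text{ for every }k.
\end{equation}
Let $z$, $J$, $\zeta$, $q$ and $U$ be given by Proposition \ref{prop:aux}, and let $w=\nabla f(z)+(b(z),b(z))$ on $U$.

Up to a null set, $U$ is a countable disjoint union of open cubes $Q_j$ with $\overline{Q_j}\subset U$ and $z(\overline{Q_j})\subset O_k$ for some $k=k(j)$. By Proposition \ref{phases}, \eqref{bk} and \eqref{m}, the triple $(z,J,w)$ is a subsolution on $Q_j$, with $w_1=w_2$ and
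\begin{equation}\label{small}
\lambda_0(z,w)\leq\e,\qquad E(z,w)\leq f(z)+\e,\qquad\sum_i\frac{|J_i+z_i\nabla w_i|^2}{V(z,w)}\leq\frac{\kappa^2|\nabla z|^2}{c_kb}\leq\frac{\e}{C_k^2}\,\kappa I.
\end{equation}

\medskip\noindent\textbf{Step 2. Construction.}
We apply Proposition \ref{CI} in each $Q_j$, with a tolerance $\delta_j\leq2^{-j}\e$. This gives $\tilde z$, $\tilde w$ and $Y^j$, and we set $\tilde q_i=\sqrt{\tilde z_i}\,\nabla\tilde w_i$ in $Q_j$. Outside the cubes we set $\tilde z=z$ and $\tilde q=q$.

Denote by $Q_j(t)$ the section of $Q_j$ at time $t$. The functions $E$ and $\lambda_0$ are affine in $z$ and smooth in $w$, the function $w$ is smooth on $\overline{Q_j}$, and $\tilde z-z=\nabla\cdot Y^j$. Integrating by parts and taking $\delta_j$ small, we can ensure that
\begin{gather}
\Big|\int_{Q_j(t)}E(\tilde z,\tilde w)-E(z,w)\Big|+\Big|\int_{Q_j(t)}\lambda_0(\tilde z,\tilde w)-\lambda_0(z,w)\Big|\leq2^{-j}\e\qquad\text{for a.e. }t,\label{c1}\\
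\int_0^\infty\Big|\int_{Q_j(t)}\sum_i(\tilde z_i-z_i)|\nabla w_i|^2\Big|\d t\leq2^{-j}\e.\label{c2}
\end{gather}
By Proposition \ref{CI}.v and \eqref{small}, we can also ensure that
\begin{equation}\label{c3}
\int_{Q_j}\sum_i\tilde z_i|\nabla\tilde w_i-\nabla w_i|^2\leq\e\int_{Q_j}\kappa I+2^{-j}\e.
\end{equation}

\medskip\noindent\textbf{Step 3. The estimates.}
Outside $U$ we have, a.e., $f_0(z)=f(z)$ and $z_1z_2\leq1$. In the cubes $\tilde z$ is a vertex. Hence $f_0(\tilde z)=E(\tilde z,\tilde w)$ there, and $\tilde z_1\tilde z_2>1$ only where $\lambda_0(\tilde z,\tilde w)=1$. Summing \eqref{c1} over $j$ and using \eqref{small}, we find, for a.e. $t$,
$$F_0(\tilde z_t)\leq F(z_t)+(|\O|+1)\e,\qquad|\{\tilde z_1\tilde z_2>1\}|\leq(|\O|+1)\e.$$
By \eqref{c2}, \eqref{c3} and the triangle inequality,
$$\Big(\int_0^t\!\int_\O|\tilde q|^2\Big)^{1/2}\leq\Big(\int_0^t\!\int_\O|q|^2+\e\Big)^{1/2}+(C_0\e+\e)^{1/2}.$$
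Together with Proposition \ref{prop:aux}.iii, this gives \eqref{mainineq} with error $C\sqrt\e$.

\medskip\noindent\textbf{Step 4. The curve $\tilde z$ is a weak solution.}
The field $Y=\sum_jY^j$ is continuous, satisfies $|Y|\leq\e$, and vanishes at $t=0$ and outside $\O$. Thus $\tilde z_t=z_t+\nabla\cdot Y_t$ is continuous in the sense of distributions and starts from $z_0$. For a.e. $t$ it is a pair of probability densities with uniformly bounded entropy, so this is true for all $t$.

Let $\tilde\zeta$ be associated with $\tilde z$ as in Definition \ref{def:sol}. Outside $U$ we have $\nabla f=\nabla f_0$ and $b=0$, so $\tilde\zeta=\zeta$. In $Q_j$ we have $\tilde\zeta_i=e^{(\tilde w_i-1)/2}$ and $\zeta_i=e^{(w_i-1)/2}$.

Let $\eta\in C_c^1(\R^2)$. By Proposition \ref{CI}.ii, the function equal to $\eta(\tilde\zeta)-\eta(\zeta)$ in $Q_j$ and to zero elsewhere belongs to $L^2_tH^1_x$. Its gradient is bounded by $C_\eta(|\tilde q|+|q|)$, with $C_\eta$ independent of $j$, because $\tilde z_1+\tilde z_2\leq|\tilde\zeta|^2$ and $S\leq|\zeta|^2$. The cubes are disjoint, so the sum of these functions converges in $L^2(0,T;H^1(\O))$. Hence $\tilde\zeta\in\mathcal S$, and the field associated with it in Definition \ref{def:sol} is $\tilde q$.

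Finally, we add the identities of Proposition \ref{CI}.iv to the weak formulation of $\partial_tz_i+\nabla\cdot J_i=0$. The series converge in $L^1((0,T)\times\O)$, and outside $U$ we have $J_i=-\sqrt{\tilde z_i}\,\tilde q_i$. This gives Definition \ref{def:sol}.iii.

\medskip\noindent\textbf{Step 5. Non-uniqueness.}
If $\{z_0\in A^\circ\}$ has positive measure, then $U$ is non-empty, by Proposition \ref{prop:aux}.iv. On $\overline{Q_1}$, $z$ stays at a positive distance from the vertices of $\T(w)$. So $\tilde z\neq z$ when $\delta_1$ is small. Letting $\sum_j\delta_j\to0$, we obtain solutions which converge weakly to $z$ and differ from it. Infinitely many of them are therefore distinct.

\medskip\noindent\textbf{Step 6. The limit $\e\to0$.}
We now indicate the dependence on $\e$. Since $|Y|\leq\e$, we have $W_2(\tilde z_{t,i}^\e,z_{t,i}^\e)\to0$ uniformly in $t$. So it is enough to study the auxiliary curves $z^\e$.

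Recall from \cite[Section 3]{DSY} that $\mathcal H$ is the class of pairs such that $\sqrt S\in H^1(\O)$ and $\eta(z)\in H^1(\O)$ for every Lipschitz $\eta$ with compact support in $B$. On this class, $\Slo(z)=\int_\O\sum_iz_i|\nabla\partial_if(z)|^2$. By Proposition \ref{prop:aux}, $z_t^\e\in\mathcal H$ for a.e. $t$; countably many functions $\eta$ suffice to check this. By the chain rule and the locality of gradients,
$$\Slo(z^\e_t)=\int_\O\sum_i\big|q_i^\e-\sqrt{z_i^\e}\,\nabla b(z^\e)\big|^2,$$
where $\nabla b(z^\e)$ is taken to be zero outside $U$. By \eqref{bk} and $\kappa\leq\e$, both $\sqrt{S^\e}\,\nabla b(z^\e)$ and $q_i^\e+J_i^\e/\sqrt{z_i^\e}$ have $L^2$ norm at most $\sqrt{C_0\e}$. Hence, for all $T$,
\begin{equation}\label{EDIeps}
F(z_T^\e)+\frac12\int_0^T\!\!\int_\O\sum_i\frac{|J_i^\e|^2}{z_i^\e}+\frac12\int_0^T\Slo(z_t^\e)\d t\leq F(z_0)+C\sqrt\e.
\end{equation}

In particular, the curves $z^\e$ are equicontinuous in $W_2$. Along a subsequence they converge locally uniformly, and the fluxes converge weakly-$*$ as measures. The first two terms in \eqref{EDIeps} and the term $\iint|\nabla\sqrt S|^2$ are lower semi-continuous (see \cite[Chapter 5]{San} for the kinetic term). So the limit is an $AC_2$ curve, solves the continuity equations, and satisfies $\sqrt S\in L^2(0,T;H^1(\O))$.

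We conclude with \cite[Proposition 4.12]{DSY}. It states that, if curves with values in $\mathcal H$ and with $\int_0^T\Slo$ bounded converge weakly at each time to such a limit, then the limit belongs to the class $L^2\mathcal H$ of \cite[Definition 4.1]{DSY}, and $\int_0^T\Slo$ is lower semi-continuous along the sequence. The limit therefore satisfies \eqref{EDIeps} with $\e=0$, which is the definition of an EDI gradient flow of $F$.
\end{proof}

\section{Partial regularity in the region $A^\circ$}\label{sec:reg}

The goal of this section is to prove the following result, which was used in Proposition \ref{prop:aux}. The solution may be unbounded and the system degenerates on $\partial A$, so the classical theorems do not apply directly. We keep the notation $p=1+1/d$.

\begin{prop}\label{partial}
Let $z\in L^p_{\rm loc}$, with $z_i\geq0$, and $J\in L^1_{\rm loc}$ satisfy $\partial_tz_i+\nabla\cdot J_i=0$ and \eqref{cacc} in $(0,\infty)\times\O$. Suppose that $J=-\M(z)\nabla z$ on $\{z\in A^\circ\}$, where $\M$ is smooth and $\diag(1/z_i)\M(z)$ is positive definite in $A^\circ$. Then $\{z\in A^\circ\}$ agrees, up to a null set, with an open set on which $z$ is smooth and takes values in $A^\circ$.
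\end{prop}

Let $N(y)=\min\{|y|^2,|y|^p\}$. Uniformly for $\bar z$ in a compact subset of $(0,\infty)^2$, we have
\begin{equation}\label{compare}
c\min\{|z-\bar z|^2,|z-\bar z|\}\leq H(z|\bar z),\qquad\Psi(z|\bar z)\leq CN(z-\bar z).
\end{equation}
For a parabolic cylinder $Q_r=(t_0-r^2,t_0+r^2)\times B_r(x_0)$ contained in $(0,\infty)\times\O$, we define the excess
$$\mathcal E(r,\bar z)=\frac1{|Q_r|}\int_{Q_r}N(z-\bar z).$$

\begin{lemma}\label{decay}
Let $z_*\in A^\circ$ and $0<\delta\leq1/4$ be such that $B_{3\delta}(z_*)\Subset A^\circ$. There exist $\theta\in(0,1/4)$ and $\Lambda,\e_1>0$ with the following property. If $|\bar z-z_*|\leq\delta$ and $\mathcal E(r,\bar z)\leq\e_1$ on some cylinder, then there is $\bar z'$ such that
$$|\bar z'-\bar z|\leq\Lambda\,\mathcal E(r,\bar z)^{1/2},\qquad\mathcal E(\theta r,\bar z')\leq\theta\,\mathcal E(r,\bar z).$$
\end{lemma}

\begin{proof}
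For $|\bar z-z_*|\leq\delta$, the constant-coefficient system $\partial_tv=\M(\bar z)\Delta v$ is uniformly strongly parabolic in the unknowns $v_i/\sqrt{\bar z_i}$. By interior estimates, there is $\Lambda$ such that every solution in $Q_{1/2}$ with $\int_{Q_{1/2}}|v|^2\leq|Q_1|$ satisfies
\begin{equation}\label{lin}
|v(0)|\leq\Lambda,\qquad|v-v(0)|\leq\Lambda\theta\quad\text{on }Q_\theta,\qquad\text{for all }\theta<1/4.
\end{equation}
We fix $\theta<1/4$ with $\Lambda^2\theta<1$, and we suppose that no $\e_1$ works. The hypotheses are invariant under parabolic rescaling. So we obtain pairs $(z^n,J^n)$ on $Q_1$ and constants $\bar z^n\to\bar z$, with $0<\e_n^2:=\mathcal E(1,\bar z^n)\to0$, for which the conclusion fails. From now on we work in $Q_{1/2}$.

\medskip\noindent\textbf{Step 1. Far values are negligible.}
Choose $\eta\in C_c^1(A^\circ;\R^2)$ with $\eta(y)=y$ on $\overline B_{2\delta}(z_*)$. Choose $\psi\in C_c^1(B_{2\delta}(z_*))$ with $\psi=1$ on $\overline B_\delta(z_*)$. Let $k=1+\sup_{B_{3\delta}(z_*)}\sqrt S$, and set
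$$v^n=\frac{\eta(z^n)-\eta(\bar z^n)}{\e_n},\qquad\psi^n=\frac{1-\psi(z^n)}{\e_n},\qquad s^n=\frac{(\sqrt{S^n}-k)_+}{\e_n}.$$
By \eqref{compare}, the square of each of these functions is at most $CH(z^n|\bar z^n)/\e_n^2$. By \eqref{cacc}, all three are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and hence in $L^{2+4/d}$ by \eqref{emb}.

On the set $G_n=\{|z^n-z_*|>2\delta\}$ we have $\psi^n=1/\e_n$. So $|G_n|\leq C\e_n^{2+4/d}$. On this set we also have $N(z^n-\bar z^n)\leq C(1+(\e_ns^n)^{2p})$. Since $2<2p\leq2+4/d$, we obtain
\begin{equation}\label{far}
\int_{G_n}N(z^n-\bar z^n)=o(\e_n^2).
\end{equation}

\medskip\noindent\textbf{Step 2. The linearized equation.}
The function $u^n=(z^n-\bar z^n)/\e_n$ equals $v^n$ outside $G_n$. By \eqref{far}, $u^n-v^n\to0$ in $L^1$. We have $\partial_tu^n=-\nabla\cdot(J^n/\e_n)$, and $J^n/\e_n=-\M(z^n)\nabla v^n$ outside $G_n$. On $G_n$, by \eqref{cacc} and \eqref{far},
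$$\frac1{\e_n}\int_{G_n}|J^n|\leq\Big(\int_{G_n}S^n\Big)^{1/2}\Big(\frac1{\e_n^2}\int_{Q_{1/2}}\sum_i\frac{|J_i^n|^2}{z_i^n}\Big)^{1/2}\to0.$$
So any fixed mollification in space of $u^n$ is locally bounded in $W^{1,1}$ in space-time. By the $L^2_tH^1_x$ bound on $v^n$, these mollifications approximate $v^n$ in $L^1_{\rm loc}$, uniformly for large $n$. Therefore a subsequence of $v^n$ converges to some $v$ in $L^1_{\rm loc}$. By the bound in $L^{2+4/d}$, it converges in $L^2(Q_{1/2})$.

Since $z^n\to\bar z$ in measure and $\nabla v^n\rightharpoonup\nabla v$ in $L^2$, the limit solves $\partial_tv=\M(\bar z)\Delta v$. Outside $G_n$ we have $N(z^n-\bar z^n)=\e_n^2|v^n|^2$. So $\int_{Q_{1/2}}|v|^2\leq|Q_1|$, and \eqref{lin} applies.

\medskip\noindent\textbf{Step 3. Conclusion.}
Let $\hat z^n=\bar z^n+\e_nv(0)$, so that $|\hat z^n-\bar z^n|\leq\Lambda\e_n$. On $G_n$ we have $N(z^n-\hat z^n)\leq CN(z^n-\bar z^n)$ for large $n$. By \eqref{far},
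$$\limsup_{n\to\infty}\frac{\mathcal E(\theta,\hat z^n)}{\e_n^2}\leq\frac1{|Q_\theta|}\int_{Q_\theta}|v-v(0)|^2\leq\Lambda^2\theta^2<\theta.$$
Hence the conclusion of the lemma holds for large $n$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{partial}]
Almost every point of $\{z\in A^\circ\}$ is an $L^p$ Lebesgue point of $z$ with respect to parabolic cylinders. Let $z_*\in A^\circ$ be the value at such a point. Since $N(y)\leq|y|^p$, there is $r$ for which $\mathcal E(r,z_*)$ is as small as we like. The same is then true for all cylinders of radius $r$ with nearby centers.

At each of these centers we iterate Lemma \ref{decay}, starting from $\bar z^0=z_*$. We obtain constants $\bar z^k$ with
$$\mathcal E(\theta^kr,\bar z^k)\leq\theta^k\mathcal E(r,z_*),\qquad|\bar z^{k+1}-\bar z^k|\leq\Lambda\theta^{k/2}\mathcal E(r,z_*)^{1/2}.$$
They remain within $\delta$ of $z_*$, provided the initial excess is small enough. Since $|y|\leq N(y)^{1/2}+N(y)$, the mean oscillation of $z$ on the cylinder of radius $r'\leq r$ is $O(\sqrt{r'})$, uniformly in the center. By Campanato's criterion, $z$ is H\"older continuous near the point, with values in $\overline B_\delta(z_*)$.

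There, $z\in L^2_tH^1_x$ solves $\partial_tz=\nabla\cdot(\M(z)\nabla z)$. In the unknowns $z_i/\sqrt{z_{*,i}}$, and in a smaller neighborhood, this is a strongly parabolic linear system with H\"older coefficients. By the Schauder estimates for such systems \cite{Sch}, $\nabla z$ is H\"older continuous. Differentiating the system repeatedly, we find that $z$ is smooth. The union of these neighborhoods is the required open set.
\end{proof}

\end{document}
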